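\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

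\begin{document}

\title[Coniveau and deeply ramified fields]{Coniveau over $p$-adic fields and points over deeply ramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\parindent0cm
\parskip5pt

\begin{abstract}
A smooth projective variety over a $p$-adic field $K$ whose $\ell$-adic cohomology has coniveau $\ge 1$ is known to have a rational point on the special fibre of each of its models. We produce points on the variety itself, over deeply ramified extensions of $K$. In particular it has a zero-cycle of degree one over a Kummer extension $K(\pi^{1/n})$, and a rational point there if its diagonal decomposes with a denominator prime to $p$. For every $p$, the condition on the denominator cannot be omitted.
\end{abstract}
\maketitle

{\bf Version fran\c{c}aise abr\'eg\'ee.}
Soient $K$ un corps $p$-adique, $\pi$ une uniformisante, et $X$ une $K$-vari\'et\'e projective, lisse, absolument irr\'eductible, de coniveau $\ge 1$ en tout degr\'e $>0$. D'apr\`es Esnault, la fibre sp\'eciale de chaque mod\`ele de $X$ a un point rationnel. Nous cherchons des points sur $X$ elle-m\^eme, \`a valeurs dans une extension alg\'ebrique $L$ de $K$, profond\'ement ramifi\'ee et de groupe des valeurs $\Q$. La r\'eunion des corps $K(\pi^{1/n})$ en est un exemple.

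{\bf Th\'eor\`eme:} {\it La vari\'et\'e $X_L$ porte un z\'ero-cycle de degr\'e $1$. Elle a un point rationnel si le groupe de Galois absolu de $L$ est pronilpotent, ou si la diagonale de $X_{\bar K}$ se d\'ecompose avec un d\'enominateur premier \`a $p$.}

Pour tout $p$, un exemple montre que le coniveau seul ne suffit pas. La preuve rel\`eve les points fixes de Galois de la fibre sp\'eciale d'un mod\`ele bien choisi.

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$, with ring of integers $R$, uniformizer $\pi$ and residue field $k$. We extend its valuation $v$ to an algebraic closure $\bar K$, with valuation ring $\bar R$ and residue field $\bar k$. Let $X$ be a smooth, projective, absolutely irreducible $K$-variety. By a {\it model} of $X$ we mean a flat projective $R$-scheme with generic fibre $X$. We fix a prime $\ell\ne p$ and consider two conditions, where $N\ge 1$ is an integer.
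\begin{itemize}
\item[(C)] For all $i\ge 1$, every class in $H^i(X_{\bar K},\Q_\ell)$ dies on a dense open subset.
\item[(D$_N$)] One has $N(\eta-x)=0$ in $\CH_0(X_{\bar K(X)})$, where $\eta$ is the generic point and $x$ is some point of $X(\bar K)$.
\end{itemize}
The first says that the cohomology has coniveau $\ge 1$. The second is a decomposition of the diagonal with denominator $N$, and it implies (C) by \cite{BS}. Conversely, the generalized Bloch conjecture predicts that (C) implies (D$_N$) for some $N$.

Assume (C), and let $\sX$ be a model. Building on her theorem for regular models \cite{Es06}, Esnault proves in \cite[\S2]{Es07} (see also \cite[\S2]{EX}) that
\begin{equation}\label{esn}
|\sW(k)|\equiv 1 \ {\rm mod} \ |k|
\end{equation}
whenever $\sW\to\sX$ is projective and birational and $\sW$ is the quotient of a regular, flat, projective $R$-scheme by a finite group. Such a $\sW$ exists by \cite{dJ}, so $\sX(k)\neq\emptyset$. This was extended to equal characteristic in \cite{EX}. For regular models, \cite{BER} weakens (C) to the vanishing of $H^i(X,\sO_X)$ for $i\ge 1$.

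Kartas \cite{Ka1} showed that if every model has a rational point on its special fibre, then $X$ itself has a rational point, provided the base is a valued field, such as a maximal totally ramified extension of $K$, all of whose finite extensions are unramified. So (C) gives a point over such an extension of $K$. Over the same fields, Gambardella and Kartas \cite{GK} prove that the index of $X$ divides $\chi(X,\sO_X)$. These fields absorb all the wild ramification of $K$. We want to know what remains true over much smaller fields, first of all over
$$K_\infty=\bigcup_{n\ge 1}K(\pi^{1/n}),$$
where the roots are chosen compatibly.

For a field $K\subset L\subset\bar K$, write $G_L=\Gal(\bar K/L)$, and let $P_L\subset G_L$ be the inertia group and $k_L$ the residue field. Recall from \cite[\S2]{CG} that $L$ is {\it deeply ramified} if, for every finite extension $K'/K$, the valuation of the different of $K'E/E$ tends to $0$ as $E$ runs through the finite subextensions of $L/K$. Equivalently, the completion of $L$ is perfectoid. The property passes to algebraic extensions of $L$. We call $L$ {\it admissible} if it is deeply ramified and $v(L^\times)=\Q$. The field $K_\infty$ is admissible, and so is every maximal totally ramified extension of $K$.

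\begin{thm}\label{main}
Let $X$ be a smooth, projective, absolutely irreducible variety over $K$, and let $L$ be an admissible extension of $K$.
\begin{itemize}
\item[(i)] If $X$ satisfies {\rm (C)} and $G_L$ is pronilpotent, then $X(L)\ne\emptyset$.
\item[(ii)] If $\chi(X,\sO_X)=1$, then $X_L$ has a zero-cycle of degree $1$.
\item[(iii)] If $X$ satisfies {\rm (D$_N$)} for some $N$ prime to $p$, then $X(L)\ne\emptyset$.
\end{itemize}
\end{thm}

The hypothesis of (ii) follows from that of \cite{BER}, hence from (C). The hypothesis of (iii) holds if $X_{\bar K}$ is retract rational, or has a unirational parametrization of degree prime to $p$, or is a Fano hypersurface of degree $<p$ (see \cite{CL}).

If $k_L=k$, a point of $X(L)$ specializes to a $k$-point of every model. Thus the case $G_L=\hat\Z$ of (i) contains the existence theorem of \cite{Es07}. When $P_L=1$, the theorem follows from the results quoted above. What is new is the case $P_L\ne 1$, where the criterion of \cite{Ka1} fails. For rationally connected varieties of bounded degree over sufficiently ramified perfectoid extensions of $\Q_p^{\rm ur}$, points are found in \cite{Ka2}, using \cite{JK}.

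Take $L=K_\infty$, and then its maximal unramified extension, whose Galois group is a pro-$p$ group. This gives the following.

\begin{cor}\label{kummer}
Let $n$ be sufficiently divisible. If $X$ satisfies {\rm (C)}, or if merely $\chi(X,\sO_X)=1$, then $X$ has a zero-cycle of degree $1$ over $K(\pi^{1/n})$ and a rational point over an unramified extension of this field. If $X$ satisfies {\rm (D$_N$)} with $N$ prime to $p$, then $X(K(\pi^{1/n}))\ne\emptyset$.
\end{cor}

One would like the last conclusion to follow from (C) alone. It does not.

\begin{thm}\label{example}
Let $p$ be any prime, and assume that $K$ contains the $p$-th roots of unity. There is a smooth, projective, absolutely irreducible $K$-variety $X$ of dimension $p^2-2$ which satisfies {\rm (D$_N$)} for some $N$, hence {\rm (C)}, and which has no point over any finite totally ramified extension of $K$ with supersolvable Galois closure. In particular $X(K(\pi^{1/n}))=\emptyset$ for all $n$ and all uniformizers $\pi$.
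\end{thm}

Like \cite{Es07}, we work on the quotient of one of de Jong's Galois alterations. We form this quotient over a ramified extension of $R$, and keep the action of inertia on its special fibre. The main step is that all $G_L$-fixed points of this fibre lift to $X(L)$. It rests on averaging a coordinate, as for tamely ramified forms of discs in \cite{Du}, with a small different taking the place of tameness. Wittenberg had used Galois alterations to find points over some totally ramified extension, see \cite[\S1.1]{Ka1} and \cite{Wi}. We then find fixed points in three ways. Part (i) uses \eqref{esn}. Part (ii) uses a semilinear form of a theorem of Haution \cite{Ha}. For (iii) we show that the special fibre has no higher cohomology with $\F_p$-coefficients. We then combine Smith theory with a trace formula, as one does in topology for cyclic extensions of $p$-groups \cite{Ol}.

\section{Lifting fixed points}

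From now on $L$ is admissible and $d=\dim X\ge 1$. Since $v(L^\times)=\Q$, the group $P_L$ is a pro-$p$ group. For the same reason, all finite extensions of $L$ have trivial Brauer group. So $G_L$ has cohomological dimension $\le 1$, and every surjection of profinite groups onto $G_L$ splits \cite[II.3.3 and I.5.9]{Se}.

A {\it nodal curve} is a flat projective morphism whose geometric fibres are connected curves with at worst ordinary double points. A {\it modification} is a projective birational morphism of integral schemes.

Fix a model $\sX$ of $X$. By \cite[Theorem~5.9]{dJ} there are a finite Galois extension $K'/K$ with ring of integers $R'$, a finite group $G$ surjecting onto $\Gal(K'/K)$, and a $G$-equivariant tower
\begin{equation}\label{tower}
\sZ=\sZ_d\to\sZ_{d-1}\to\dots\to\sZ_0=\Spec R'
\end{equation}
with the following properties.
\begin{itemize}
\item[(a)] Each arrow is a nodal curve with smooth generic fibre.
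\item[(b)] There is a $G$-invariant alteration $\sZ\to\sX$, and the $G$-invariants of the function field of $\sZ$ form the function field of $X$.
\end{itemize}
Let $\Gamma$ be the kernel of $G\to\Gal(K'/K)$, and set
\begin{equation}\label{defY}
\sY=\sZ/\Gamma .
\end{equation}
Then $\sY$ is a $\Gal(K'/K)$-equivariant modification of $\sX\otimes_RR'$. We may enlarge $K'$ at will, replacing \eqref{tower} and $\sY$ by their base changes and keeping $\Gamma$. Points of an $R'$-scheme always mean $R'$-morphisms. Thus $G_K$ acts on $\sY(\bar R)$ and on $\sY(\bar k)$. Note that inertia may act nontrivially on $\sY(\bar k)$.

\begin{claim}\label{curve}
Let $L'/L$ be a finite Galois extension with group $H$, and let $\sC$ be a nodal curve over $\sO_{L'}$ with a semilinear action of $H$. Then every $G_L$-fixed point $z\in\sC(\bar k)$ lifts to a $G_L$-fixed point of $\sC(\bar R)$.
\end{claim}

\begin{proof}
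We are free to enlarge $L'$. So we may assume that $\sC$ and the action come from a Galois extension $E_0'/E_0$ with group $H$, where $E_0\subset L$ is finite over $K$ and $E_0'L=L'$, and that $z$ is rational over the residue field of $E_0'$.

Assume first that $z$ is a smooth point, with complete local ring $\sO_{E_0'}[[t]]$. Let $\varpi$ be a uniformizer of $E_0'$ and put $\beta=v(\varpi)$. Then
\begin{equation}\label{move}
g(t)\in(\varpi,t)\quad\text{for all } g\in H .
\end{equation}
As $L$ is deeply ramified, there is a finite extension $E\subset L$ of $E_0$ such that the different of $E'=EE_0'$ over $E$ has valuation $<\beta/2$. The group $H=\Gal(E'/E)$ acts on $\sO_{E'}[[t]]$, and \eqref{move} still holds.

Write $\sO_{E'}=\sO_E[\theta]$. Let $f$ be the minimal polynomial of $\theta$, so that $v(f'(\theta))<\beta/2$, and write $f(T)=(T-\theta)\sum_ju_jT^j$ with $u_j\in\sO_{E'}$. The sum $\sum_ju_jg(\theta)^j$ equals $f'(\theta)$ for $g=1$ and $0$ otherwise. Hence the $H$-invariant series $y_j=\sum_{g\in H}g(\theta^jt)$ satisfy
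$$\sum_ju_jy_j=f'(\theta)\,t .$$
So one of them, say $y=c_0+c_1t+\cdots$, has $v(c_1)<\beta/2$. By \eqref{move} it also has $v(c_0)\ge\beta$. By Hensel's lemma, $y$ has exactly one zero $a\in\sO_{E'}$ with $v(a)>\beta/2$. The set of $\sO_{E'}$-points of $\sC$ above $z$ at which $v(t)>\beta/2$ is $H$-stable, again by \eqref{move}. Since $y$ is invariant, the point $t=a$ is fixed.

Assume now that $z$ is a node. After enlarging the fields, its complete local ring is $\sO_{E_0'}[[u,w]]/(uw-c)$. The ideal $(u,w)$ defines the non-smooth locus, so it is $H$-stable. If $c=0$, this locus is the required lift.

If $c\ne 0$, choose $b\in L$ with $2v(b)=v(c)$. We may assume $b\in E_0$. Blow up the $H$-stable ideal $(u,w,b)$. The result is a nodal curve, in whose geometric special fibre $z$ is replaced by a projective line meeting the rest of the fibre in two points. The complement $U\cong\mathbb G_m$ of these two points consists of smooth points. By the first case, it suffices to find a $G_L$-fixed point in $U(\bar k)$.

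The group $P_L$ acts on $U$ through a finite $p$-subgroup of $\Aut_{\bar k}(U)=\bar k^\times\rtimes\Z/2$. If this subgroup is nontrivial, then $p=2$ and it is generated by an involution $s\mapsto e/s$. This involution has exactly one fixed point, which is then fixed by $G_L$. If the subgroup is trivial, the projective line descends to a smooth conic over $k_L$. As $k_L$ is algebraic over a finite field, the conic has at least three rational points, and one of them lies in $U$.
\end{proof}

\begin{claim}\label{lift}
Every $G_L$-fixed point of $\sY(\bar k)$ lifts to a $G_L$-fixed point of $\sY(\bar R)$. In particular, if $\sY(\bar k)^{G_L}\neq\emptyset$, then $X(L)\ne\emptyset$.
\end{claim}

\begin{proof}
The group $\tilde G=G\times_{\Gal(K'/K)}G_L$ is an extension of $G_L$ by $\Gamma$, and it acts semilinearly on the schemes $\sZ_j\otimes_{R'}\bar R$. Let $z\in\sZ(\bar k)$ lie above the given point. Since $\sY(\bar k)=\sZ(\bar k)/\Gamma$, the stabilizer of $z$ in $\tilde G$, which is open, surjects onto $G_L$. Choose a splitting of this surjection. It defines a semilinear action of $G_L$ on the tower over $\bar R$, which fixes $z$ and comes from a finite Galois extension of $L$.

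Let $z_j\in\sZ_j(\bar k)$ be the image of $z$. Suppose that $z_{j-1}$ has been lifted to a fixed point of $\sZ_{j-1}(\bar R)$; for $j=1$ there is nothing to do. Claim \ref{curve}, applied to the fibre of $\sZ_j$ over this point, gives a fixed lift of $z_j$. For $j=d$ we obtain a fixed point of $\sZ(\bar R)$. Its image in $\sY(\bar R)$ is the desired lift, and its image in $X(\bar K)$ lies in $X(L)$.
\end{proof}

\section{Proof of Theorem \ref{main} (i) and (ii)}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Write $G_L=G_p\times C$, where $G_p$ is a pro-$p$ group and $C$ has order prime to $p$. As $C\cap P_L=1$, the group $C$ injects into $\Gal(\bar k/k)$. By compactness there is a finite unramified extension $M/K$ with $C\cap G_M\subset G_{K'}$. Replace $K'$ by $K'M$. Then the image $\bar C$ of $C$ in $\Gal(K'/K)$ meets inertia trivially, so $K'$ is unramified over $K_1=(K')^{\bar C}$. Let $R_1$ be the ring of integers of $K_1$, and let $k_1\subset k'$ be the two residue fields.

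Apply \cite[Theorem~5.13]{dJ} to $\sY$ with its action of $\Gal(K'/K)$. We obtain a regular projective alteration $\sZ'\to\sY$, equivariant for a finite group $G'$ which surjects onto $\Gal(K'/K)$ and has field of invariants $K(X)$. Let $\sY'$ be the quotient of $\sZ'$ by the kernel of this surjection. It is an equivariant modification of $\sY$.

The scheme $\sW=\sY'/\bar C$ is a modification of $\sX\otimes_RR_1$, and a quotient of $\sZ'$ by a finite group. By \eqref{esn} applied over $K_1$, the number $|\sW(k_1)|$ is prime to $p$. By \'etale descent $\sW\otimes_{R_1}R'=\sY'$, so
$$\sW(k_1)=\sY'(k')^{\bar C}.$$
The group $G_L$ acts on $\sY'(k')$ through $\Gal(K'/K)$. Since $G_p$ commutes with $C$, it permutes this finite set of order prime to $p$, and so it has a fixed point there. The image of this point in $\sY(\bar k)$ is fixed by $G_L$, and Claim \ref{lift} applies.
\end{proof}

\begin{claim}\label{euler}
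Assume that $G_L$ is a pro-$r$ group for some prime $r$. Let $T$ be a projective $\bar k$-scheme with a continuous semilinear action of $G_L$. If $\chi(T,\sO_T)$ is prime to $r$, then $G_L$ has a fixed point in $T(\bar k)$.
\end{claim}

\begin{proof}
We argue by induction on the order of the finite image $\bar P$ of $P_L$ in $\Aut_{\bar k}(T)$.

If $\bar P=1$, then $T$ descends to $k_L$, and further to a finite subfield. Over a finite field, the index of a projective scheme divides the Euler characteristic of every coherent sheaf \cite[\S3]{Wi}. Indeed, by d\'evissage it suffices to treat the structure sheaf of a normal integral scheme. Its Euler characteristic is divisible by the degree of the field of constants, and this degree is the index by the Lang--Weil estimates. So over $k_L$ there is a closed point of degree prime to $r$. It is rational, because $\Gal(\bar k/k_L)$ is a pro-$r$ group.

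If $\bar P\ne 1$, then $r=p$, and $\bar P$ contains an element $\tau$ of order $p$ which commutes with $G_L$. Let $h:T\to T'=T/\langle\tau\rangle$ be the quotient. The endomorphism $\delta=\tau-1$ of $h_*\sO_T$ is $\sO_{T'}$-linear, has kernel $\sO_{T'}$, and satisfies $\delta^p=0$. For $0\le a<p$, the map $\delta^a$ identifies $\ker\delta^{a+1}/\ker\delta^a$ with an ideal of $\sO_{T'}$. Let $T_a\subset T'$ be the $G_L$-stable subscheme defined by this ideal. Then
$$\chi(T,\sO_T)=p\,\chi(T',\sO_{T'})-\sum_{a=0}^{p-1}\chi(T_a,\sO_{T_a}).$$
So some $\chi(T_a,\sO_{T_a})$ is prime to $p$, and by induction $G_L$ fixes a point of this $T_a$. Where $\tau$ acts freely, $h_*\sO_T$ is locally free of rank one over $\sO_{T'}[\delta]/(\delta^p)$, so all our ideals are the unit ideal there. Hence the point found has a single preimage in $T(\bar k)$, and this preimage is fixed by $G_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
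The generic fibre of $\sY$ descends to a $K$-variety birational to $X$. Let $X'\subset\PP^m_K$ be a resolution of this variety, and let $\sY'$ be the closure of $X'_{K'}$ in $\PP^m_{\sY}$. By flatness and birational invariance, $T=\sY'\otimes_{R'}\bar k$ has $\chi(T,\sO_T)=\chi(X,\sO_X)=1$.

Let $r$ be a prime, and let $L_r$ be the fixed field of a Sylow $r$-subgroup of $G_L$. This field is admissible, so $X(L_r)\neq\emptyset$ by Claims \ref{euler} and \ref{lift}. Thus for every $r$, the variety $X_L$ has a closed point of degree prime to $r$.
\end{proof}

\section{Proof of Theorem \ref{main} (iii)}

In this section $H^i$ denotes \'etale cohomology with coefficients in $\F_p$. For a projective $R'$-scheme $\sS$ we put $\sS_{\bar k}=\sS\otimes_{R'}\bar k$.

A projective $\bar k$-scheme $T$ is {\it acyclic} if $H^0(T)=\F_p$ and $H^i(T)=0$ for $i\ge 1$. A morphism of projective $R'$-schemes is {\it acyclic} if its fibres over all $\bar k$-points are. By proper base change, an acyclic morphism $\sS'\to\sS$ induces isomorphisms $H^i(\sS_{\bar k})\cong H^i(\sS'_{\bar k})$. Acyclic morphisms are stable under base change and composition. Our aim is to prove that $\sY_{\bar k}$ is acyclic.

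The first claim is classical Smith theory \cite[Chapter~III]{Br}. We include the proof because $p$ is the characteristic of $\bar k$.

\begin{claim}\label{smith}
Let a finite group $H$ act by $\bar k$-automorphisms on an acyclic scheme $T$. Then $T/H$ is acyclic. If $H$ is a $p$-group, the fixed locus $T^H$ is acyclic. Moreover, if $\sS'\to\sS$ is acyclic and equivariant for an $R'$-linear action of $H$, then $\sS'/H\to\sS/H$ is acyclic.
\end{claim}

\begin{proof}
Suppose first that $H=\langle\tau\rangle$ has order $p$. Let $\sA$ be the direct image of $\F_p$ on $T/H$, and identify $Z=T^H$ with its image in $T/H$. For $0<m<p$ put $\sA_m=(\tau-1)^m\sA$. On stalks one sees that $(\tau-1)^m$ and restriction to $Z$ give exact sequences
$$0\to\sA_{p-m}\to\sA\to\sA_m\oplus\F_{p,Z}\to 0 .$$
By descending induction on $i$, the groups $H^i(\sA_m)$ and $H^i(Z)$ vanish for all $i\ge 1$ and all $m$. So $H^0(\sA)=\F_p$ surjects onto $H^0(\sA_m)\oplus H^0(Z)$, with kernel $H^0(\sA_{p-m})$. As $\tau-1$ kills the constants, $H^0(\sA_m)=0$ for all $m$, and then $H^0(Z)=\F_p$. Thus $Z$ is acyclic. Since $\sA_{p-1}$ is the kernel of $\F_p\to\F_{p,Z}$, the quotient $T/H$ is acyclic too.

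The case of a $p$-group follows by induction, using a normal subgroup of order $p$. In general, let $H_p$ be a Sylow $p$-subgroup. Averaging over $H/H_p$ shows that $\F_p$ is a direct summand of the direct image of $\F_p$ under $T/H_p\to T/H$. So $T/H$ is acyclic.

Finally, the fibre of $\sS'/H\to\sS/H$ over the image of $s\in\sS(\bar k)$ is universally homeomorphic to the quotient of $\sS'_s$ by the stabilizer of $s$.
\end{proof}

\begin{claim}\label{stable}
Let $\sS$ be an integral, flat, projective $R'$-scheme, let $\sC\to\sS$ be a nodal curve with smooth generic fibre, and let $\sC'\to\sC$ be a modification. Let a finite group $H$ act $R'$-linearly on these data. Then there are an equivariant modification $\sS'\to\sS$ and an equivariant acyclic morphism
$$\sD\to\sC\times_\sS\sS'$$
which is an isomorphism over the generic point of $\sS'$, such that $\sD\to\sC$ factors equivariantly through $\sC'$.
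\end{claim}

\begin{proof}
The schemes $\sC'$ and $\sC$ have the same generic fibre over $\sS$. After a modification of $\sS$, the strict transform of $\sC'$ becomes flat. By \cite[Theorems~1.1, 1.2 and 1.5]{Te}, over a suitable alteration $\sT\to\sS$ this strict transform has a stable modification $\sC^{\rm st}$. This is a nodal curve over $\sT$ with the same generic fibre, projective over the strict transform, and it is unique when $\sT$ is normal.

Enlarging $\sT$, we may assume that it is normal and projective, that its function field is Galois over $K(\sS)^H$, and that the Galois group acts on $\sT$. Let $\tilde H$ be the group of pairs in $H\times\Gal(K(\sT)/K(\sS)^H)$ whose two members agree on $K(\sS)$. It is an extension of $H$ by $\Delta=\Gal(K(\sT)/K(\sS))$. It acts on $\sC\times_\sS\sT$, on the strict transform of $\sC'$, and by uniqueness on $\sC^{\rm st}$.

The morphism $\sC^{\rm st}\to\sC\times_\sS\sT$ is acyclic. To check this above a closed point of $\sT$, pull back to a discrete valuation ring of $K(\sT)$ centred at that point. We get a proper birational morphism of normal surfaces whose target has only rational double points. Its fibres are therefore geometrically c\nobreak onnected, of dimension $\le 1$, and have $H^1(\sO)=0$. By the Artin--Schreier sequence they are acyclic.

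Set $\sS'=\sT/\Delta$ and $\sD=\sC^{\rm st}/\Delta$. Since $\sC$ is flat over $\sS$, one has $(\sC\times_\sS\sT)/\Delta=\sC\times_\sS\sS'$. We conclude by Claim \ref{smith}.
\end{proof}

\begin{claim}\label{inj}
For every modification $\sY'\to\sY$, the maps $H^i(\sY_{\bar k})\to H^i(\sY'_{\bar k})$ are injective.
\end{claim}

\begin{proof}
We show by induction on $j$ that, for every $\Gamma$-equivariant modification $\sZ_j'\to\sZ_j$, there is an equivariant morphism $\sZ_j''\to\sZ_j'$ such that $\sZ_j''\to\sZ_j$ is acyclic. This is trivial for $j=0$. For $j\ge 1$, Claim \ref{stable} gives a modification $\sS'\to\sZ_{j-1}$ and a scheme $\sD$. The induction hypothesis gives $\sZ''_{j-1}\to\sS'$. Then $\sZ_j''=\sD\times_{\sS'}\sZ''_{j-1}$ has the required property, because both arrows in
$$\sZ_j''\to\sZ_j\times_{\sZ_{j-1}}\sZ''_{j-1}\to\sZ_j$$
are acyclic.

Now take for $\sZ_d'$ the component of $\sZ\times_\sY\sY'$ which dominates $\sZ$. The morphism $\sZ_d''/\Gamma\to\sY$ factors through $\sY'$, and it is acyclic by Claim \ref{smith}.
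\end{proof}

\begin{claim}\label{acyclic}
If $X$ satisfies (D$_N$) with $N$ prime to $p$, then $\sY_{\bar k}$ is acyclic.
\end{claim}

\begin{proof}
It is connected by Zariski's connectedness theorem. Let $\alpha\in H^i(\sY_{\bar k})$ with $i\ge 1$. As in \cite{SV}, we evaluate $\alpha$ on zero-cycles by means of the symmetric powers $\Sym^n\sY$ over $R'$.

Let $I_n\subset\sY\times_{R'}\Sym^n\sY$ be the closed set of pairs consisting of a point and a cycle containing it. The projection $h:I_n\to\Sym^n\sY$ is finite, and it acquires $n$ tautological sections over $\sY^n$. The sum of the restrictions to these sections is symmetric. So it descends to a trace map $h_*\F_p\to\F_p$, which on stalks is summation with multiplicities. Let $\alpha_n\in H^i((\Sym^n\sY)_{\bar k})$ be the trace of the pull-back of $\alpha$ to $(I_n)_{\bar k}$. Then $\alpha_1=\alpha$. Since multiplicities add, the addition map $\Sym^n\sY\times\Sym^m\sY\to\Sym^{n+m}\sY$ satisfies
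\begin{equation}\label{add}
{\rm add}^*\alpha_{n+m}={\rm pr}_1^*\alpha_n+{\rm pr}_2^*\alpha_m .
\end{equation}

Let $F=K'(X)$ be the function field of $\sY$. The group $\CH_0$ is a birational invariant of smooth projective varieties \cite[Proposition~6.3]{CTC}, so (D$_N$) holds on a resolution of $\sY_{K'}$. Push it forward and enlarge $K'$. We find a point $x\in\sY(R')$ such that $N\eta-Nx$ is rationally equivalent to zero on $\sY_F$. View the rational functions in this equivalence as finite maps to $\PP^1_F$, and take the sum of their fibres. This gives a morphism $\varphi:\PP^1_F\to\Sym^{N+m}\sY$ with
$$\varphi(0)=N\eta+A,\qquad \varphi(\infty)=Nx+A,$$
where $A$ is an effective zero-cycle of some degree $m$.

Apply Claim \ref{stable} with $\sS=\sY$, with $\sC=\PP^1_\sY$, and with $\sC'$ the closure of the graph of $\varphi$. Then $\varphi$ extends to $\sD$, and $\sD\to\PP^1_{\sS'}\to\sS'$ is acyclic. So $\varphi^*\alpha_{N+m}$ comes from $\sS'_{\bar k}$.

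Choose a modification $\sY'\to\sS'$ to which the $F$-points $0$ and $\infty$ of $\sD$ and the $F$-point $A$ of $\Sym^m\sY$ extend. Then $\varphi(0)^*\alpha_{N+m}=\varphi(\infty)^*\alpha_{N+m}$ in $H^i(\sY'_{\bar k})$. By \eqref{add} this reads
$$N\eta^*\alpha+A^*\alpha_m=Nx^*\alpha+A^*\alpha_m .$$
The morphism $x:\sY'\to\sY$ factors through $\Spec R'$, so $x^*\alpha=0$. As $N$ is prime to $p$, we get $\eta^*\alpha=0$. But $\eta:\sY'\to\sY$ is the modification itself, so $\alpha=0$ by Claim \ref{inj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
The group $P_L$ acts $\bar k$-linearly on $\sY_{\bar k}$, through a finite $p$-group. Its fixed locus $T$ is acyclic by Claims \ref{acyclic} and \ref{smith}. The action of $G_L/P_L$ descends $T$ to a projective $k_L$-scheme, whose rational points are the elements of $\sY(\bar k)^{G_L}$. This scheme comes from a projective scheme $T_0$ over a finite subfield $k_0\subset k_L$. The trace formula modulo $p$ \cite{De} gives
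\begin{equation}\label{cong}
|T_0(k_0)|\equiv\sum_i(-1)^i\,{\rm Tr}\big({\rm Frob}\,|\,H^i(T)\big)\equiv 1\ {\rm mod}\ p .
\end{equation}
So $G_L$ has a fixed point in $\sY(\bar k)$, and Claim \ref{lift} applies.
\end{proof}

\section{Proof of Theorem \ref{example}}

Let $V$ be the additive group of $\F_{p^2}$, on which $C=\F_{p^2}^\times$ acts irreducibly. Fix a generator $\gamma$ of $C$. Let $G_K$ act on $V$ through the unramified character which sends Frobenius to $\gamma$. The local Euler characteristic formula \cite[II.5.7]{Se} shows that $H^1(K,V)\ne 0$. A nonzero class is ramified, since $\gamma-1$ is invertible on $V$. It defines a homomorphism
$$\rho:G_K\to V\rtimes C .$$
The image of inertia is a nonzero $C$-stable subgroup of $V$, so $\rho$ is surjective.

Let $\zeta\in K$ be a primitive $p$-th root of unity, and put $\lambda=\zeta-1$. The polynomial
$$\psi(x)=\lambda^{-p}\big((1+\lambda x)^p-1\big)$$
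is monic with coefficients in $R$. It is invariant under the automorphism $x\mapsto\zeta x+1$ of $\PP^1_R$, which has order $p$ and reduces to $x\mapsto x+1$.

Put $J=V\setminus\{0\}$. Let $\sT\subset(\PP^1_R)^J$ be the hypersurface defined by the homogenization of
$$\prod_{j\in J}\psi(x_j)=1 .$$
Its generic fibre is geometrically integral, by Eisenstein's criterion applied in one of the variables $1/x_j$.

The group $A=\F_p^J$ acts on $\sT$, its $j$-th basis vector $e_j$ acting by $x_j\mapsto\zeta x_j+1$. The group $C$ acts by permuting the coordinates. Let $A_0$ be the kernel of the $C$-equivariant surjection $A\to V$, $e_j\mapsto j$. Then $V\rtimes C$ acts on $\sW=\sT/A_0$. We take for $X$ a resolution of the twist of $\sW_K$ by $\rho$. It has dimension $|J|-1=p^2-2$.

\begin{claim}
The variety $X$ satisfies (D$_N$) for some $N$.
\end{claim}

\begin{proof}
Let $\Omega\supset\bar K$ be algebraically closed, and let $W$ be a $V$-equivariant resolution of $\sW_\Omega$. By birational invariance and \cite{BS}, it suffices to show that the degree zero part $M$ of $\CH_0(W)\otimes\Q$ vanishes.

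Let $\Lambda\subset V$ be a line, spanned by some $j\in J$. The variety $\sT_\Omega/\langle e_j\rangle$ is rational, with coordinates $x_i$ for $i\ne j$, and it dominates $\sW_\Omega/\Lambda$. So $W/\Lambda$ is unirational, and $M^\Lambda=0$. In the group ring of $V$ one has
$$p=\sum_\Lambda\sum_{g\in\Lambda}[g]-\sum_{g\in V}[g],$$
where $\Lambda$ runs through the $p+1$ lines. The right hand side kills $M$, so $M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $E/K$ be finite and totally ramified, with supersolvable Galois closure $\tilde E$. The group $G_E$ surjects onto $C$, so $\rho(P_E)$ is a $C$-stable subgroup of $V$. If it were zero, $V\rtimes C$ would be a quotient of $\Gal(\tilde EK^{\rm ur}/K)$, hence supersolvable. This is not so, since its minimal normal subgroup $V$ is not cyclic. Thus $\rho(P_E)=V$.

Suppose that $X(E)\ne\emptyset$. By specialization we obtain a point $w\in\sW(\bar k)$ with
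\begin{equation}\label{twist}
\rho(g)\cdot g(w)=w\quad\text{for all } g\in G_E,
\end{equation}
where $g(w)$ is the usual Galois conjugate. Taking $g\in P_E$, we see that $V$ fixes $w$.

Choose $t\in\sT(\bar k)$ above $w$, and let $S\subset J$ be the set of $j$ such that $x_j(t)=\infty$. This set is unchanged if we move $t$ by $A$ or by Galois conjugation. So \eqref{twist}, applied to a lift of Frobenius, gives $\gamma S=S$. As $\gamma$ permutes $J$ transitively, either $S=J$ or $S=\emptyset$.

The first case is impossible, because $\psi$ is monic and so $(\infty,\dots,\infty)$ does not lie on $\sT$. In the second case $A$ acts freely on the orbit of $t$, by translations. Then $w$ has trivial stabilizer in $V$, a contradiction.

Finally, the Galois closure of $K(\pi^{1/n})$ has its group contained in $\Z/n\rtimes(\Z/n)^\times$, which is supersolvable.
\end{proof}

\section{Remarks}

Suppose that $k_L$ is finite. In case (iii), we may then take $k_0=k_L$ in \eqref{cong}. So every model has, after a finite extension of $R$, an equivariant modification $\sY$ with
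$$|\sY(\bar k)^{G_L}|\equiv 1\ {\rm mod}\ p,$$
and each of the points counted lifts to an $L$-point. This is the counterpart of \eqref{esn}.

For finite $k_L$, the hypothesis $v(L^\times)=\Q$ is necessary. If it fails, then some prime divides the supernatural degree $[L:K]$ only to a finite power. So some Severi--Brauer variety over $K$ stays nontrivial over $L$, although it satisfies (D$_1$).

Two questions are not settled here. Theorem \ref{example} shows that the condition on $G_L$ in Theorem \ref{main} (i) cannot be dropped, but we do not know whether it is necessary for every admissible $L$ with finite residue field. Nor do we know whether the conclusion of (iii) holds for all rationally connected $X$, which satisfy (D$_N$) with $N$ possibly divisible by $p$. It would suffice to prove Claim \ref{acyclic} for them.

\end{document}
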